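# The Complexity of Computing Bernstein-Sato Polynomials for Hypersurfaces and Affine Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a given rational number is a root of the Bernstein-Sato polynomial is PSPACE-complete. Hardness holds already for the smallest integer root of a cubic hypersurface with a single singular point. For the matching upper bound, we give an algorithm that computes the whole Bernstein-Sato polynomial of an arbitrary polynomial in polynomial space, without Gröbner bases. Both bounds carry over to the Bernstein-Sato polynomial of an affine variety. It follows also that deciding whether $f^{-k}$ generates the $D$-module $\mathbb C[x,1/f]$ is PSPACE-complete.

## 1. Introduction

Oaku (1997) gave the first algorithm for the Bernstein-Sato polynomial $b_f$ of an arbitrary polynomial $f$. Faster methods are due to Briançon and Maisonobe (2002), Noro (2002), and Andres, Levandovskyy and Martín-Morales (2010). The last paper replaces the final elimination by linear algebra, treats affine varieties, and calls for a better understanding of the complexity of these computations. Levandovskyy and Martín-Morales (2012) developed tests for individual roots.

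All these methods use non-commutative Gröbner bases, and the published worst-case bounds are doubly exponential (Gago-Vargas et al., 2005; Aschenbrenner and Leykin, 2009). Such bounds do not tell us how much of the difficulty belongs to $b_f$ itself. We settle this question for the following problems:

- Given $f$ and $\alpha\in\mathbb Q$, decide whether $b_f(\alpha)=0$.
- Given $f$ and $k$, decide whether $f^{-k}$ generates $\mathbb C[x,1/f]$ over the Weyl algebra.
- Given an ideal $\mathfrak a$ and $\alpha\in\mathbb Q$, decide whether $b_{\mathfrak a}(\alpha)=0$.

**Each of these problems is PSPACE-complete** (Theorem 4.7, Corollary 4.8 and Theorem 5.1).

In Section 3 we prove the lower bound. It is classical that roots of $b_f$ can shift by integers in a deformation with constant Milnor number. See Cassou-Noguès (1987), Briançon et al. (1989) and, closest to our setting, Saito (2022). We construct deformations in which a single shift records the outcome of an arbitrary polynomial-space computation. Encoding computations by binomials is familiar from ideal membership (Mayr, 1997), and Scheiblechner (2007) proved PSPACE-hardness for connectedness and Betti numbers of complex varieties. We know of no earlier result of this kind for $b_f$.

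In Section 4 we prove the upper bound by recovering $b_f$ from one linear system of singly exponential size. Section 5 treats varieties.

### 1.1. Notations

We write $D_n(K)$ for the $n$-th Weyl algebra over a field $K$ of characteristic zero. For non-constant $f\in K[x_1,\dots,x_n]$, the polynomial $b_f$ is the monic generator of the ideal of all $b\in K[s]$ with
$$b(s)f^s\in D_n(K)[s]f^{s+1}.$$
It is nonzero and does not change under field extensions.

Input polynomials have integer coefficients. For upper bounds they may be given by straight-line programs, that is, by sequences of additions, subtractions and multiplications starting from $1,x_1,\dots,x_n$. This covers dense and sparse input. Our lower bounds hold for dense input. As usual, space bounds do not count the output tape.

## 2. Preliminaries

Over $\mathbb C$, the polynomial $b_f$ is the least common multiple of the local polynomials $b_{f,p}$ at the points of $V(f)$. These are invariant under analytic coordinate changes and equal $s+1$ at smooth points. The roots of $b_f$ are rational and lie in $[-n,0)$. See Walther (2015) for these facts. We also use the following three theorems.

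**Theorem 2.1** (Bernstein, 1972). *The module $D_n(\mathbb Q(s))f^s$ is holonomic. That is, the top-degree forms in $(x,\partial)$ of the operators annihilating $f^s$ define a cone of dimension $n$.*

**Theorem 2.2** (Kashiwara, 1976; Walther, 2005). *Let $-k_0$ be the smallest integer root of $b_f$. Then $D_n(\mathbb C)f^{-k}=\mathbb C[x,1/f]$ if and only if $k\ge k_0$.*

Suppose that $f\in\mathbb C\{x\}$ has an isolated singularity with Milnor number $\mu$. Its formal Brieskorn lattice is
$$H=\mathbb C[[x,z]]\Big/\sum_i\Big(\frac{\partial f}{\partial x_i}-z\partial_i\Big)\mathbb C[[x,z]].$$
This is a free $\mathbb C[[z]]$-module of rank $\mu$. It carries the operator $t=f+z^2\partial_z$, and $z$ plays the role of $\partial_t^{-1}$. See Schulze (2004) for this presentation.

**Theorem 2.3** (Malgrange, 1975). *Put $\widetilde H=\sum_{j\ge0}(z^{-1}t)^jH\subset H[z^{-1}]$. Then $b_{f,0}(s)/(s+1)$ is the minimal polynomial of $-z^{-1}t$ on $\widetilde H/z\widetilde H$.*

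Finally, polynomial arithmetic, iterated matrix products and the computation of kernels of rational matrices are in uniform NC (Borodin et al., 1982; Mulmuley, 1987). They therefore need only polylogarithmic space (Borodin, 1977).

## 3. A Lower Bound for the Root Problem

### 3.1. Rule systems

**Definition 3.1.** A *rule system* consists of the following data.

1. A finite set $C$ of cells, with distinct primes $p_c\ge5$ written in unary. The alphabet of the cell $c$ is $\Sigma_c=\{1,\dots,p_c-1\}$, and $W=\prod_c\Sigma_c$ is the set of states.
2. Rules $(S_j,v_j,v_j')$ for $1\le j\le\ell$. Here $S_j\subset C$ and $v_j\in\prod_{c\in S_j}\Sigma_c$, while $v_j'$ is either an element of the same product or the symbol *halt*.

We require that every state $w$ extend exactly one $v_j$. Unless $v_j'$ is *halt*, the successor $\sigma(w)$ is obtained by overwriting $v_j$ with $v'_j$. A *cycle* is a periodic orbit of $\sigma$.

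We extend $\sigma$ linearly to the vector space $\mathbb CW$, sending halting states to $0$. If there is no cycle, then $\sigma$ is nilpotent. If there is one, the sum of its states is fixed by $\sigma$. Hence
$$1-\sigma\text{ is surjective}\iff\text{there is no cycle}.\tag{1}$$

The next lemma is a standard argument with a clock.

**Lemma 3.2.** *Deciding whether a rule system has a cycle is PSPACE-hard.*

*Proof.* Fix a deterministic polynomial-space machine and an input. Encode its configurations by strings of $m$ bits, and let $\kappa_0$ be the initial one. Circuits of polynomial size compute the next configuration and test acceptance. They are defined on all strings, and we let them fix the halting configurations. Consider the following loop on pairs $(\kappa,\tau)$ with $0\le\tau<2^m$:

> If $\kappa$ is accepting, halt. Otherwise replace $(\kappa,\tau)$ by $(\kappa_0,0)$ if $\tau=2^m-1$, and by $(\mathrm{next}(\kappa),\tau+1)$ if not.

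Write the body of the loop as a list of instructions. Each instruction evaluates one gate, copies a bit, or halts if a bit is set. Scratch bits are written before they are read, and the last instruction is followed by the first.

Use one cell for each bit, reading the letter $1$ as true and all other letters as false. Use one more cell, with a sufficiently large prime, for the number of the current instruction. Its surplus letters mean *halt*. An instruction touches at most three bits, and the primes can be chosen of polynomial size. So we obtain a rule system in polynomial time.

From any state, the program either halts or reaches the start of the loop with $(\kappa,\tau)=(\kappa_0,0)$. If the machine accepts, it does so in fewer than $2^m$ steps, and then every run halts. Otherwise the run from $(\kappa_0,0)$ never halts, and there is a cycle. Since PSPACE is closed under complement, the claim follows. ∎

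### 3.2. Deformations of Brieskorn-Pham polynomials

Let $f_0=\sum_ix_i^{a_i}$ with $a_i\ge2$. Define the *weight* and the *level* by
$$\operatorname{wt}(x^\beta)=\sum_i\frac{\beta_i}{a_i},\qquad \operatorname{lev}(z^jx^\beta)=j+\sum_i\frac{\beta_i+1}{a_i}.$$
Call $x^\beta$ *basic* if $\beta_i\le a_i-2$ for all $i$. The space
$$G=\mathbb C[x,z^{\pm1}]\Big/\sum_i(a_ix_i^{a_i-1}-z\partial_i)\,\mathbb C[x,z^{\pm1}]$$
is graded by level. Treating one variable at a time, we see that the basic monomials form a basis of $G$ over $\mathbb C[z^{\pm1}]$. The class of $x^\beta$ is zero if some $\beta_i\equiv-1\pmod{a_i}$. All other monomials are covered by
$$\Big[u\prod_ix_i^{a_i\varepsilon_i}\Big]\in\mathbb C^*\,z^{\sum\varepsilon_i}[u],\qquad u\text{ basic},\ \varepsilon_i\ge0.\tag{2}$$

The following description is known to specialists; compare Saito (2022, Proposition 1). We prove it in the form that we need.

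**Proposition 3.3.** *Let $f=f_0+g$, where all monomials of $g\in\mathbb C\{x\}$ have weight greater than $1$. Let $\Lambda\subset G$ be spanned by the homogeneous components of the series $z^jx^\beta e^{-g/z}$, for $j\ge0$ and arbitrary $\beta$. Then $-\alpha$ is a root of $b_{f,0}(s)/(s+1)$ if and only if $\Lambda_\alpha\ne z\Lambda_{\alpha-1}$.*

*Proof.* The germ $f$ is semi-quasi-homogeneous, so it has an isolated singularity with $\mu=\prod(a_i-1)$. The completion $\widehat G$ of $G$ with respect to the level has dimension $\mu$ over $\mathbb C((z))$.

Multiplication by $g/z$ raises the level, so $\Phi(u)=[ue^{-g/z}]\in\widehat G$ is defined for $u\in\mathbb C[[x,z]]$. We have
$$\Big(\frac{\partial f_0}{\partial x_i}-z\partial_i\Big)(ue^{-g/z})=e^{-g/z}\Big(\frac{\partial f}{\partial x_i}-z\partial_i\Big)u,$$
$$(f_0+z^2\partial_z)(ue^{-g/z})=e^{-g/z}(f+z^2\partial_z)u.$$
Thus $\Phi$ induces a map $H[z^{-1}]\to\widehat G$ that carries $t$ to $f_0+z^2\partial_z$. This map is surjective, because it sends $z^jx^\beta$ to itself plus terms of higher level. By dimension it is bijective.

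In $G$ we have $[x_i^{a_i}x^\beta]=\frac{\beta_i+1}{a_i}z[x^\beta]$. Hence $z^{-1}t$ acts on $G_\alpha$ as multiplication by $\alpha$. The lattice $\Phi(H)$ lies in positive levels and contains all elements of sufficiently high level. Modulo these elements, $z^{-1}t$ is a diagonal operator on a finite-dimensional space. Saturating $\Phi(H)$ therefore amounts to adjoining the homogeneous components of its elements. So $\Phi(\widetilde H)$ is the completion of $\Lambda$, and Theorem 2.3 applies. ∎

**Example 3.4.** For $f=x^4+y^5+x^2y^3$, the space $G_{31/20}$ is spanned by $x^2y^3$. The series $e^{-g/z}$ has the component $-z^{-1}x^2y^3$. Hence the root $-31/20$ of $b_{f_0}$ is replaced by $-11/20$.

In this example the graded piece has dimension one. We now construct a piece of exponential dimension, for which the disappearance of the root is equivalent to the surjectivity of $1-\sigma$.

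### 3.3. Encoding a rule system

Fix a rule system and an integer $L\ge0$. Choose distinct primes $q_0,\dots,q_\ell\ge5$ of polynomial size, different from the $p_c$. Form $f_0$ from the following variables:

- for each cell $c$, a block of variables $x_{c,a}$, $a\in\Sigma_c$, with exponent $p_c$;
- for each $0\le j\le\ell$, a block of $q_j$ variables with exponent $q_j$;
- $2L$ further variables with exponent $2$.

Let $m_j$ be the product of the $(q_j-2)$-th powers of the variables in block $j$. Its weight is $q_j-2$. For an assignment $v$ of letters to a set $S$ of cells, put
$$e_v=\prod_{c\in S}\Big(x_{c,v_c}^{-1}\prod_{a\in\Sigma_c}x_{c,a}^{p_c-2}\Big),\qquad e_{\mathit{halt}}=0.$$
Define
$$h=m_0\sum_{j=1}^\ell m_j\,(e_{v_j}-e_{v_j'}),\qquad \gamma=L+\sum_{c\in C}(p_c-2)+\sum_{j=0}^\ell(q_j-1).\tag{3}$$
The factors $m_1,\dots,m_\ell$ will keep the rules apart. The factor $m_0$ will make the higher powers of $h$ irrelevant.

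**Proposition 3.5.** *Let $f=f_0+\theta h+h'$, where $\theta\in\mathbb C^*$ and every monomial of $h'\in\mathbb C\{x\}$ is non-basic and divisible by $m_0$. Then $b_{f,0}$ has no integer root smaller than $-\gamma$. Moreover, $b_{f,0}(-\gamma)=0$ if and only if the rule system has a cycle.*

*Proof.* All monomials of $g=\theta h+h'$ have weight at least $q_0-2>1$, so Proposition 3.3 applies. Since $\gamma>1$, the factor $s+1$ plays no role.

*Step 1: the integral levels.* Suppose that a basic monomial has integral level. The variables with exponent $2$ contribute $L$. The primes are distinct, so each block contributes an integer.

Block $c$ contributes at most $(p_c-1)^2/p_c=p_c-2+1/p_c$, hence at most $p_c-2$. Equality means that exactly one exponent is $p_c-3$ and the others are $p_c-2$. Block $j$ contributes at most $q_j-1$, with equality only for $m_j$. So the level is at most $\gamma$, with equality exactly for the monomials
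$$u_w=m_0m_1\cdots m_\ell\,e_w,\qquad w\in W.$$

For $i\ge0$, the lowest component of $z^ix^\beta e^{-g/z}$ is $z^ix^\beta$, which therefore lies in $\Lambda$. Consequently $\Lambda_\alpha=G_\alpha$ for all integers $\alpha\ge\gamma$. This proves the first assertion. It also shows that $-\gamma$ is a root if and only if $\Lambda_{\gamma-1}\neq G_{\gamma-1}$.

Let $\rho:G_{\gamma-1}\to\mathbb CW$ send $z^{-1}u_w$ to $w$ and the other elements of the monomial basis to zero. These other elements involve only nonnegative powers of $z$, so $\ker\rho\subset\Lambda$. By (1), it suffices to prove
$$\rho(\Lambda_{\gamma-1})=\operatorname{im}(1-\sigma).\tag{4}$$

*Step 2: only the linear term of the exponential contributes.* A term of $z^ix^\beta e^{-g/z}$ is a multiple of $z^{i-k}x^\beta g_1\cdots g_k$, where $g_1,\dots,g_k$ are monomials of $g$. Suppose that it has level $\gamma-1$ and nonzero image under $\rho$. By (2),
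$$x^\beta g_1\cdots g_k=u_w\prod_\nu x_\nu^{a_\nu\varepsilon_\nu},\qquad k-1=i+\varepsilon,$$
for some $w$, where $\varepsilon=\sum\varepsilon_\nu$. The left side is divisible by $m_0^k$. Comparing the weights in block $0$ gives
$$\varepsilon\ge(k-1)(q_0-2)\ge3(i+\varepsilon).$$
Hence $i=\varepsilon=0$ and $k=1$. So $x^\beta g_1=u_w$. In particular $g_1$ is basic, and is therefore a monomial of $h$.

*Step 3: the linear term.* Let $g_1$ come from rule $j$. In the blocks $0$, $j$ and $c\in S_j$, the monomials $g_1$ and $u_w$ have the same degree. Thus
$$x^\beta=e_v\prod_{j'\ne0,j}m_{j'}$$
for an assignment $v$ on $C\setminus S_j$.

Conversely, take any such $x^\beta$, and let $w=(v_j,v)$. Among the monomials of $h$, only those of rule $j$ supply the missing factor $m_j$. So $\rho$ maps the component of level $\gamma-1$ of $x^\beta e^{-g/z}$ to $-\theta(w-\sigma(w))$. Every state occurs in this way, which proves (4). ∎

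### 3.4. Removing the other singular points

The global polynomial also receives roots from singular points other than the origin, so we must exclude these. Take $L=0$, let $n$ be the number of variables, and choose a prime $P$ with $n<P\le2n$. Note that all $a_i\le n$. Put
$$F=\sum_{i=1}^n\big(1-(1-x_i^{a_i})^n\big)+Ph.$$

**Lemma 3.6.** *The origin is the only singular point of $V(F)$. In suitable local coordinates, $F/n$ has the form required in Proposition 3.5.*

*Proof.* Suppose that $x\in\overline{\mathbb Q}^{\,n}\setminus\{0\}$ is a singular point. Then
$$n\,a_i\,x_i^{a_i}(1-x_i^{a_i})^{n-1}+P\,x_i\frac{\partial h}{\partial x_i}=0\quad\text{for all }i.\tag{5}$$
Extend the $P$-adic absolute value to $\overline{\mathbb Q}$. Let $R=\max_i|x_i|^{a_i}>0$, and take an index $i$ attaining the maximum. We have $|x^\beta|\le R^{\operatorname{wt}(x^\beta)}$, and the monomials of $h$ have weights strictly between $1$ and $n$.

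If $R>1$, the first summand of (5) has absolute value $R^n$, and the second is smaller. If $R<1$, the first has absolute value $R$, and again the second is smaller. Hence $R=1$.

Now reduce (5) modulo the maximal ideal of the valuation ring. Each $x_i^{a_i}$ reduces to $0$ or $1$, and at least one reduces to $1$. Then $F(x)$ reduces to an integer between $1$ and $n$. Since $P>n$, this contradicts $F(x)=0$.

Near the origin, choose coordinates $X_i=x_i+\cdots$ with $nX_i^{a_i}=1-(1-x_i^{a_i})^n$. Then $x_i\in X_i(1+X_i^{a_i}\mathbb C\{X_i\})$. Therefore
$$F/n=f_0(X)+\tfrac Pn\,h(X)+h'(X),$$
where every monomial of $h'$ is divisible by $m_0$ and by some $X_i^{a_i}$. ∎

### 3.5. Reduction to degree three

**Theorem 3.7.** *From a rule system one can compute in polynomial time a cubic polynomial $\widehat F$ with integer coefficients and an integer $\gamma$ such that:*

1. *$V(\widehat F)$ has exactly one singular point;*
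2. *$b_{\widehat F}$ has no integer root smaller than $-\gamma$;*
3. *$b_{\widehat F}(-\gamma)=0$ if and only if the rule system has a cycle.*

*Proof.* Write down a straight-line program of polynomial length $L$ for $F$. Its steps are $\xi_j=Q_j(x,\xi_1,\dots,\xi_{j-1})$ with $\deg Q_j\le2$, and its last value is $F$. Regard the $\xi_j$ as new variables and put
$$\widehat F=\xi_L+\sum_{j=1}^L\eta_j(\xi_j-Q_j)\in\mathbb Z[x,\xi,\eta].$$
The substitution $\xi_j'=\xi_j-Q_j$ is a triangular automorphism. In the new coordinates, $\xi_L=F(x)+\sum_j\xi_j'r_j(x,\xi')$ for some polynomials $r_j$. A second automorphism $\eta_j'=\eta_j+r_j$ gives
$$\widehat F=F(x)+\sum_{j=1}^L\xi_j'\eta_j'.$$
Over $\mathbb C$ the last sum is a sum of $2L$ squares in linear coordinates. All three claims follow from Lemma 3.6 and Proposition 3.5, with $\gamma$ as in (3). ∎

**Remark 3.8.** The singularity of $\widehat F$ is semi-quasi-homogeneous with principal part $f_0$. Its Milnor number and spectrum thus depend only on the chosen primes and on $L$. The root problem is hard even when these invariants are known.

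## 4. Computing the Bernstein-Sato Polynomial in Polynomial Space

Now let $f\in\mathbb Z[x_1,\dots,x_n]$ be arbitrary of degree $d\ge1$. Put $b=b_f$ and $E=(d+2)^n$. We call a quantity *moderate* if it is at most $(d+2)^{(n+1)^c}$ for an absolute constant $c$.

### 4.1. A generic localization

Let $A=(A_{ij})$ be a symmetric $n\times n$ matrix of indeterminates. Put $k=\mathbb Q(A)$, $D=D_n(k)$ and
$$y_i=\partial_i+\sum_jA_{ij}x_j.$$
Then $[y_i,y_j]=0$ and $[y_i,x_j]=\delta_{ij}$. We will invert all nonzero polynomials in $y$ and show that $b$ can still be recovered.

Let $M=D[s]f^s$. The map $T:g(x,s)f^s\mapsto g(x,s+1)f^{s+1}$ is injective and $D$-linear. We have $TM=D[s]f^{s+1}$ and $bM\subset TM$.

**Lemma 4.1.** *For every irreducible $\pi\in\mathbb Q[s]$, the localization $k[s]_{(\pi)}\otimes_{k[s]}M$ is finitely generated over $k[s]_{(\pi)}[y]$.*

*Proof.* Let $\Gamma$ be the cone of Theorem 2.1, with coordinates $(x,\xi)$. For a nonzero point of $\Gamma$, the symmetric matrices $A$ with $\xi+Ax=0$ form either the empty set or an affine space of codimension $n$. The projectivization of $\Gamma$ has dimension $n-1$ and is defined over $\mathbb Q(s)$. So for our generic $A$, the symbols of the $y_i$ have no common zero on $\Gamma\setminus\{0\}$.

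By the Nullstellensatz, these symbols and those of the annihilator generate an ideal containing all monomials of some degree $e$. Lift these finitely many identities to operators, and let $0\ne g\in k[s]$ be a common denominator. Let $B_j$ be the space of operators of total degree at most $j$ in $(x,\partial)$ over $k[s,1/g]$. We obtain
$$B_jf^s\subset B_{j-1}f^s+\sum_iy_iB_{j-1}f^s\qquad(j\ge e).$$
Hence $M[1/g]$ is finitely generated over $k[s,1/g][y]$.

Choose $j\ge0$ such that $\pi\nmid g(s+j)$. Applying $T^j$ shows that the assertion holds for $T^jM$. Multiplication by $b(s)b(s+1)\cdots b(s+j-1)$ embeds $M$ in $T^jM$. The claim follows because $k[s]_{(\pi)}[y]$ is Noetherian. ∎

Put $K=k(y)$ and $\mathbb F=K(s)$, and define
$$\mathcal L=K\otimes_{k[y]}M,\qquad \mathcal L'=K\otimes_{k[y]}TM,\qquad V=\mathbb F\otimes_{k[s,y]}M.$$
The $x_i$ act on these spaces by $x_i(\varphi v)=\varphi\,x_iv-\frac{\partial\varphi}{\partial y_i}v$.

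**Lemma 4.2.** *There are inclusions $M\subset\mathcal L\subset V$ and $\mathcal L'\subset\mathcal L$. The annihilator in $K[s]$ of the class of $f^s$ in $\mathcal L/\mathcal L'$ is generated by $b$.*

*Proof.* A module over a Weyl algebra that is finitely generated over the polynomial ring in $y$ is torsion-free over that ring. Indeed, its torsion is stable under the $x_i$. The annihilator of the torsion is then a nonzero ideal stable under all $\partial/\partial y_i$, so it contains $1$.

By Lemma 4.1 this applies to $k(s)\otimes_{k[s]} M$, which gives the inclusions. It also applies to $M/TM$. This module is killed by $b$, so it is the direct sum of its localizations at the factors of $b$, and each of these is finitely generated over $k[y]$. Hence $M/TM$ embeds in $\mathcal L/\mathcal L'$.

The monic generator of the annihilator divides $b$. It lies in $\mathbb Q[s]$, since $\mathbb Q$ is algebraically closed in $K$. By the embedding it kills $f^s$ in $M/TM$, so it equals $b$. ∎

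### 4.2. Degree bounds for relations

From now on, "polynomial" means an element of $\mathbb Q[A,s,y]$. Let $\mathcal R$ be the ring of operators $\sum\varphi_\beta x^\beta$ with $\varphi_\beta\in\mathbb F$, multiplied according to the rule above. The *order* of such an operator is its degree in $x$. Let $\mathcal R_m$ be the space of operators of order at most $m$. We have $V=\mathcal R/I$, where $I$ is the annihilator of $f^s$.

We start with Bernstein's counting argument.

**Lemma 4.3.** *We have $\dim_{\mathbb F}V\le E$. For each $i$, the ideal $I$ contains a nonzero operator $p_i=\sum_{j\le E}\varphi_{ij}x_i^j$ whose coefficients are polynomials of moderate degree.*

*Proof.* For $|\beta|,|\delta|\le m$ we can write $y^\delta x^\beta f^s=gf^{s-m}$, where $g\in\mathbb Z[x,s,A]$ has degree at most $m(d+2)$ in $x$ and at most $m$ in $(s,A)$. Moreover,
$$\binom{m(d+2)+n}{n}\le E\binom{m+n}{n}.$$
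So any $E+1$ of the elements $x^\beta f^s$ with $|\beta|\le m$ satisfy a nontrivial relation over $k(s)[y]$ of degree at most $m$ in $y$. As $m$ varies these elements span $V$, which proves the first claim. For the second, take $m=E$ and apply Cramer's rule. ∎

Counting gives some relations. We need a bound for a set that spans all of them.

**Proposition 4.4.** *The space $I\cap\mathcal R_{E+d}$ is spanned over $\mathbb F$ by operators whose coefficients are polynomials of moderate degree.*

*Proof.* Put $N=E^n$. Let $e_i\le E$ be the order of $p_i$, and let $B$ be the span of the $x^\beta$ with $\beta_i<e_i$ for all $i$. Using the operators $x^\beta p_i$, any operator can be reduced to $B$ without raising its order. Thus a left ideal containing all $p_i$ has codimension at most $N$.

*Step 1: a description of $I$.* For $Q\in\mathcal R$ put $T(Q)=Q(s+1)f$. Then $T(Q)f^s=T(Qf^s)$, so $T(Q)\in I$ if and only if $Q\in I$. Also $T(Q'Q)=Q'(s+1)T(Q)$.

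Let $\mathcal G_0\subset I$ consist of the $p_i$ and the operators $f\partial_i-s\,\partial f/\partial x_i$. The left ideals generated by $\bigcup_{i\le j}T^i\mathcal G_0$ increase with $j$. As soon as two consecutive ones agree, they are $T$-stable. By the codimension bound, the left ideal $J$ generated by $\mathcal G=\bigcup_{i\le N}T^i\mathcal G_0$ is $T$-stable.

Let $Q\in I$. After clearing denominators we may assume $Q\in D[s]$. For $g\in k[x,s]$ and $j\ge1$, we have the congruence of operators
$$\partial_i\,gf^j\equiv\Big((s+j)g\frac{\partial f}{\partial x_i}+f\frac{\partial g}{\partial x_i}\Big)f^{j-1}\pmod J.$$
For large $j$, it follows that $T^j(Q)=Q(s+j)f^j$ is congruent to an element of $k[x,s]$. That element kills $f^s$, so it is zero.

Thus $I/J$ is the union of the kernels of the powers of $T$ on $\mathcal R/J$. These kernels are $\mathbb F$-subspaces, and their chain is constant after its first repetition. Therefore
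$$I=\{Q\in\mathcal R: Q(s+N)f^N\in J\}.\tag{6}$$

*Step 2: membership in $J$.* Let $J_m$ be the $\mathbb F$-span of those $x^\beta Q$, $Q\in\mathcal G$, that have order at most $m$. Let $m_0$ be a moderate number exceeding $nE+2$, $E+d+Nd$ and the orders of the elements of $\mathcal G$.

For $m\ge m_0$ the space $U_m=\mathcal R_m/J_m$ is spanned by $B$. So the maps $U_m\to U_{m+1}$ are surjective, and one of them is bijective for some $m$ with $m_0\le m\le m_0+N$. Fix this $m$.

Left multiplication by $x_i$ now gives an operator $U_m\to U_{m+1}\cong U_m$ satisfying the commutation rule with $\mathbb F$. These operators commute with each other, since $B\subset\mathcal R_{m-2}$. Thus $U_m$ is an $\mathcal R$-module in which $Q\cdot[1]=[Q]$ for $Q\in\mathcal R_m$. The set $\mathcal G$ kills $[1]$, hence so does $J$. This proves $J\cap\mathcal R_m=J_m$. (The argument is a differential version of the commutation criterion of Mourrain, 1999.)

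*Step 3: the bound.* The condition $Q'f^N\in J_m$ on $Q'\in\mathcal R_{E+d}$ describes a projection of the kernel of a matrix of moderate size. The entries of this matrix are polynomials of moderate degree. By Cramer's rule, the kernel is spanned by vectors of such polynomials. By (6), substituting $s-N$ for $s$ gives the claim. ∎

### 4.3. The algorithm

Consider identities
$$c\,f^s=\sum_{|\beta|<E}c_\beta\,x^\beta f^{s+1},\qquad c,c_\beta\in\mathbb Q[A,s,y].\tag{7}$$
By Lemma 4.2, $b$ divides $c$ in every such identity.

**Proposition 4.5.** *There is a moderate bound $\Delta$ with the following property. For every irreducible $\pi\in\mathbb Q[s]$, equation (7) has a solution of degree at most $\Delta$ with $c\neq0$ and $\operatorname{ord}_\pi c=\operatorname{ord}_\pi b$.*

*Proof.* Let $\mathcal O=K[s]_{(\pi)}$ and $r=\dim V\le E$. By Lemma 4.1, $\mathcal O\mathcal L'$ is a finitely generated submodule of $V$ over the discrete valuation ring $\mathcal O$. It spans $V$ because $b\mathcal L\subset\mathcal L'$. So it is free of rank $r$.

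Since $\pi$ does not involve $y$, the $x_i$ act on $\mathcal O\mathcal L'/\pi\mathcal O\mathcal L'$. This is an $r$-dimensional space over $\mathcal O/\pi$, spanned by the $x^\beta f^{s+1}$. The spans of those with $|\beta|\le j$ increase strictly until they are stable under all $x_i$, and then they fill the space. By Nakayama's lemma, $r$ of the elements with $|\beta|<r$ form an $\mathcal O$-basis of $\mathcal O\mathcal L'$.

Express $f^s$ in this basis over $\mathbb F$ and clear denominators. We get an identity (7) whose coefficients have no common factor. Then $\operatorname{ord}_\pi c$ is the least $e\ge0$ with $\pi^ef^s\in\mathcal O\mathcal L'$. By Lemma 4.2 this equals $\operatorname{ord}_\pi b$.

The corresponding operator spans the intersection of $I\cap\mathcal R_{E+d}$ with the span of $1$ and the chosen $x^\beta f$. By Proposition 4.4 and Cramer's rule, some nonzero multiple of $(c,c_\beta)$ consists of polynomials of moderate degree. Removing their common factor does not raise the degrees. The bound does not depend on $\pi$. ∎

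**Algorithm 4.6** (`bfctLinear`).

**Input:** a non-constant $f\in\mathbb Z[x_1,\dots,x_n]$.
**Output:** the Bernstein-Sato polynomial $b_f$.

1. Take $c$ and the $c_\beta$ of degree at most $\Delta$, with unknown rational coefficients.
2. Expand (7) as a homogeneous linear system over $\mathbb Q$, and compute a basis of its solutions.
3. For each basis element, write $c$ as a polynomial in $(A,y)$ with coefficients in $\mathbb Q[s]$.
4. **Return** the monic greatest common divisor of all these coefficients.

**Theorem 4.7.** *The Bernstein-Sato polynomial can be computed in polynomial space. Deciding whether $b_f(\alpha)=0$ is PSPACE-complete. This remains true when $\alpha$ is an integer and $f$ is a cubic such that $V(f)$ has exactly one singular point.*

*Proof.* The output of Algorithm 4.6 is divisible by $b$. By Proposition 4.5, it has the same order as $b$ at every irreducible $\pi$. So the algorithm is correct.

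The unknown polynomials have moderate degree in $O(n^2)$ variables, so the number of unknowns is moderate. To form the system, write each term of (7) as $gf^{s-\Delta}$ with $g\in\mathbb Z[x,s,A]$. Each $g$ has moderate degree. It is obtained by applying $\Delta$ explicit linear maps, each given by the action of some $y_i$ or by multiplication by $f$. Hence the system is computed by iterated products of matrices of moderate size.

Step 4 is linear algebra too. The greatest common divisor of polynomials $g_i\in\mathbb Q[s]$ of degree at most $\Delta$ is the monic element of least degree in the span of the $s^jg_i$ with $j\le\Delta$.

Let $\tau$ bound the bit size of the coefficients of $f$. The algorithm consists of a bounded number of NC computations on data of size $2^{(n+\log d)^{O(1)}}\tau^{O(1)}$. Recomputing intermediate bits on demand, we can run it in space $(n+\log d+\log\tau)^{O(1)}$.

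For a straight-line program of length $\lambda$, both $\log d$ and $\log\tau$ are $O(\lambda)$. The bits of the expanded polynomial can be computed on demand by a recursion of depth $\lambda$, with polynomial space at each level. So $b_f$ is computed in polynomial space, and the same holds for its value at $\alpha$.

Hardness follows from Lemma 3.2 and Theorem 3.7. ∎

**Corollary 4.8.** *Deciding whether $f^{-k}$ generates the $D_n(\mathbb C)$-module $\mathbb C[x,1/f]$ is PSPACE-complete, even for cubics with one singular point.*

*Proof.* By Theorem 2.2, it suffices to test which integers in $[-n,0)$ are roots of $b_f$. For hardness, take $\widehat F$ and $\gamma$ from Theorem 3.7. Then $\widehat F^{\,1-\gamma}$ is a generator if and only if the rule system has no cycle. ∎

## 5. Bernstein-Sato Polynomial for a Variety

Let $b_{\mathfrak a}$ be the polynomial attached by Budur, Mustață and Saito (2006) to a nonzero ideal $\mathfrak a=\langle f_1,\dots,f_r\rangle$. They proved that $b_{\mathfrak a}(s-\operatorname{codim}Z)$ depends only on the scheme $Z$ defined by $\mathfrak a$. Mustață (2022, Theorem 1.1) proved that
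$$b_g(s)=(s+1)\,b_{\mathfrak a}(s),\qquad g=\eta_1f_1+\dots+\eta_rf_r,$$
where the $\eta_i$ are new variables.

**Theorem 5.1.** *The polynomial $b_{\mathfrak a}$ can be computed in polynomial space. Deciding whether $b_{\mathfrak a}(\alpha)=0$ is PSPACE-complete. This remains true for complete intersections that have one singular point and are defined by equations of degree at most two.*

*Proof.* The upper bound follows by applying Theorem 4.7 to $g$. For the lower bound, use the notation of Theorem 3.7 and put
$$\mathfrak a=\langle\xi_1-Q_1,\dots,\xi_L-Q_L,\ \xi_L\rangle\subset\mathbb C[x,\xi].$$
This ideal defines a complete intersection of codimension $L+1$ that is isomorphic to $V(F)$. Hence $b_{\mathfrak a}(s)=b_F(s+L)$. Apply Lemma 3.6 and Proposition 3.5 to $F$, for which the number in (3) is $\gamma-L$. We find that $b_{\mathfrak a}(-\gamma)=0$ if and only if the rule system has a cycle. ∎

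## 6. Conclusion and Future Work

1. No root test for $b_f$ runs in polynomial time unless $\mathrm P=\mathrm{PSPACE}$. Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither roots nor non-roots have, in general, certificates that can be checked in polynomial time. This holds even for the smallest integer root, which is the one needed to present $\mathbb C[x,1/f]$.
2. The lower bound uses a growing number of variables and concerns the worst case. Algorithm 4.6 establishes the matching space bound, but we do not claim that it competes with existing implementations on small examples.
3. We do not determine the complexity of Bernstein-Sato ideals of several polynomials. The proof of Proposition 4.5 uses that the local rings of $K[s]$ are discrete valuation rings, which fails for several parameters.
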